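# Sharp rates for the two-subspace Kaczmarz method and for uniformly sampled blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needell and Ward proved that a step of the two-subspace Kaczmarz method reduces the mean squared error by a fraction $(2+D)/R-1/R^2$. Here $R$ is the scaled condition number and $D<0.1$. He, Wang and Dong raised the leading coefficient to $1+1/(1-\delta^2)$, where $\delta$ is the smallest row correlation. We prove that the optimal coefficient is $2/(1-\delta^2)$, with a bound that dominates both earlier bounds for every matrix.

We then remove the dependence on $\delta$. Up to a factor measuring the coherence of the left singular vectors, the method deletes the largest singular value from $R$. This improves the earlier bounds by an unbounded factor. Finally, if the column space has squared $\ell_1$–$\ell_2$ distortion $K$, uniformly sampled blocks of $O(Kq)$ rows delete the $q$ largest singular values. No preprocessing or logarithmic oversampling is needed, and the order $Kq$ is optimal.

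## 1. Setting and previous results

Let $A$ be a real or complex $m\times n$ matrix of rank $n\ge2$ with unit rows $a_1^*,\dots,a_m^*$, and let $Ax=b$. For a set $S$ of row indices, let $P_S$ be the orthogonal projector onto $\operatorname{span}\{a_i:i\in S\}$. We abbreviate $P_r=P_{\{r\}}$ and $P_{rs}=P_{\{r,s\}}$.

The Kaczmarz method with block size $k\le m$ draws, independently at each step, a uniformly random set $S$ of $k$ rows. It projects the iterate onto the solution set of those equations. The error $e_j=x_j-x$ therefore obeys
$$e_{j+1}=(I-P_S)e_j.$$
The case $k=2$ is the two-subspace method of Needell and Ward [1]. They assume that no two rows are parallel, but we do not need this.

Put $\bar P_k=\mathbb E P_S$ and $\kappa_k=\lambda_{\min}(\bar P_k)$. Since $\mathbb E[\|e_{j+1}\|^2\mid e_j]=e_j^*(I-\bar P_k)e_j$ and $\mathbb Ee_j=(I-\bar P_k)^je_0$, we have the standard estimates (see [2])
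$$
(1-\kappa_k)^{2j}\ \le\ \sup_{\|e_0\|=1}\mathbb E\|e_j\|^2\ \le\ (1-\kappa_k)^j . \tag{1}
$$
The upper bound is an equality for $j=1$. So the problem is to bound $\kappa_k$ from below.

Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $A$. The matrix $M=A^*A/m$ has eigenvalues $\lambda_i=\sigma_i^2/m$, which sum to $1$. Write
$$
R=\frac{\|A\|_F^2}{\sigma_n^2},\qquad
R_q=\frac{\sum_{i>q}\sigma_i^2}{\sigma_n^2},\qquad
\lambda=\lambda_n=\frac1R,\qquad
h=\frac m{m-1}\lambda(1-\lambda).
$$
Thus $h\approx 1/R$ when $m$ and $R$ are large. Let $\mu_{rs}=|a_r^*a_s|$, and let $\delta$ and $\Delta$ be the minimum and maximum of $\mu_{rs}$ over $r\ne s$. Since $n\ge 2$, we have $\delta<1$.

**Bounds for the two-subspace method.** The main theorem of [1] is
$$
\kappa_2\ge\kappa_{\rm NW}:=2\lambda-\lambda^2+D\lambda,\qquad
D=\min\Big\{\frac{\delta^2(1-\delta)}{1+\delta},\frac{\Delta^2(1-\Delta)}{1+\Delta}\Big\}.
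$$
Wu [3] generalized the method and refined its analysis. The strongest bound we know for coherent systems is due to He, Wang and Dong [4, Theorem 3.1]. In our notation it reads
$$
\kappa_2\ge\kappa_{\rm HWD}:=\lambda+\frac h{1-\delta^2}.
$$
They show that it improves on $\kappa_{\rm NW}$ under a condition on the dimensions. Inertial and greedy variants are studied in [4, 5].

**Bounds for other sampling rules.** Suppose that pairs are drawn by volume sampling, that is, with probability proportional to $1-\mu_{rs}^2$. Then the least eigenvalue of the expected projector is
$$
\kappa_{\rm vol}=\frac{2\lambda(1-\lambda)}{\operatorname{tr}(M-M^2)}\ \ge\ \frac1{R_1}; \tag{2}
$$
see [6, 7, 8]. More generally, for $t>0$ draw $S$ with probability proportional to $\det(\frac tmA_SA_S^*)$, where $A_S$ is the row submatrix. Then [9]
$$
\mathbb EP_S=tM(I+tM)^{-1},\qquad \mathbb E|S|=d(t):=\sum_i\frac{t\lambda_i}{1+t\lambda_i}. \tag{3}
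$$
Rates governed by $R_q$ are also known for Gaussian and sparse sketches [10]. They are known for uniform blocks after a randomized Hadamard transform, with logarithmic oversampling [11, 12].

## 2. New results

Our first theorem determines the sharp rate in terms of $R$ and $\delta$. Define
$$
\bar\delta^{\,2}=\min_r\frac1{m-1}\sum_{s\ne r}\mu_{rs}^2\ \ge\ \delta^2 .
$$

**Theorem 1.** *For every $A$ as above,*
$$
\kappa_2\ \ge\ \kappa_*:=\frac2{1-\delta^2}\Big(h+\frac{\bar\delta^{\,2}-\delta^2}{1+\Delta}\,\lambda\Big)\ \ge\ \frac{2h}{1-\delta^2}.
$$
*In particular, the two-subspace method satisfies*
$$
\mathbb E\|x_j-x\|^2\le\Big(1-\frac m{m-1}\cdot\frac{2(1-1/R)}{(1-\delta^2)R}\Big)^j\|x_0-x\|^2. \tag{4}
$$
*Moreover:*

*(a) For every $A$, $\kappa_*>\kappa_{\rm NW}$ and $\kappa_*\ge\kappa_{\rm HWD}$. The second inequality is strict unless some $a_r$ is a right singular vector for $\sigma_n$.*

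*(b) If $\Delta<1$, then $\kappa_2\le 2h/(1-\Delta^2)$. In particular, $\kappa_2=\kappa_*$ whenever $\delta=\Delta$.*

*(c) For every $\delta\in[0,1)$ and $m\ge2$, some system and starting point give equality in (4) for all $j$. Even among systems with $m>n$ and no parallel rows, and for each fixed $\delta$, the constant $2$ in (4) cannot be increased. This remains true if (4) is required only for large $j$.*

For example, the most coherent experiment in [1] reports $\delta=0.998$ and $\Delta=0.999$. For these values $\kappa_{\rm NW}<2.001\lambda$ and $\kappa_{\rm HWD}\approx251h$, while Theorem 1 gives $500h\le\kappa_2\le1001h$.

By (c), the leading coefficient cannot be improved using $R$ and $\delta$ alone. However, a single pair of orthogonal rows makes $\delta=0$. Needell and Ward left as future work an analysis based on the coherence of the singular vectors. We give one, using either of two measures:
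$$
K=\max_{0\ne u\in\operatorname{range}(A)}\frac{m\|u\|_2^2}{\|u\|_1^2},
\qquad
\nu=\max_{r\le m,\ q\le n}\ \frac mq\sum_{i\le q}|U_{ri}|^2 .
$$
Here the columns of $U$ are left singular vectors for $\sigma_1,\dots,\sigma_n$. Both quantities lie in $[1,m]$.

The number $\nu$ is the usual leverage coherence, maximized over the leading singular subspaces. The number $K$ depends only on the column space. By Kashin's theorem [13], it is bounded by an absolute constant for most subspaces of dimension $n\le m/2$.

**Theorem 2.** *Let $L=\min\{K,\nu\}$. Then*
$$
1-\kappa_2\le\Big(1-\frac1R\Big)\Big(1-\frac{\kappa_{\rm vol}}{2L}\Big)\le\Big(1-\frac1R\Big)\Big(1-\frac1{2LR_1}\Big).
$$

So the unmodified two-subspace method is within a factor $2L$ of volume sampling. Section 6 gives random coherent systems for which Theorem 2 yields $\kappa_2\ge1/(6n)$, while $\kappa_{\rm NW}$ and $\kappa_{\rm HWD}$ are arbitrarily small.

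**Theorem 3.** *Let $t>0$. If $k\ge4(K+1)d(t)+2$, then*
$$
\bar P_k\succeq\tfrac12\,tM(I+tM)^{-1}. \tag{5}
$$
*In particular, if $1\le q<n$ and $k\ge8(K+1)q+2$, then*
$$
\mathbb E\|x_j-x\|^2\le\Big(1-\frac q{2(q+R_q)}\Big)^j\|x_0-x\|^2. \tag{6}
$$

Thus uniform blocks achieve half of the expected projector (3) with only $O(K)$ oversampling. Theorem 3 and its proof do not use the normalization of the rows.

Theorem 3 does not subsume the results of [11, 12], which cover arbitrary matrices after preprocessing. It is meant for overdetermined systems: for a square matrix, $K=m$.

The dependence on $K$ in Theorems 2 and 3 is optimal up to absolute constants.

**Proposition 4.** *For all integers $n,p\ge2$, there is a real matrix with $n$ columns, unit rows (some repeated), and $p\le K\le2p$, such that $\kappa_k\le3k/(KR_1)$ for every $k$. For this matrix, (5) can hold only if $k\ge K(d(t)-1)/4$.*

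The proofs below are self-contained. The averaged form of identity (8) underlies the volume-sampling formula (2). Averaging rank-one Schur complement updates is an idea from the analysis of randomly pivoted Cholesky [14]. The potential in Section 5 adapts the barrier method of Batson, Spielman and Srivastava [15], which was applied to random vectors in [16, 17].

## 3. Proof of Theorem 1

For $i<l$ we have $\lambda_i+\lambda_l\le1$, so
$$
\lambda_i(1-\lambda_i)-\lambda_l(1-\lambda_l)=(\lambda_i-\lambda_l)(1-\lambda_i-\lambda_l)\ge0. \tag{7}
$$
Hence the least eigenvalue of $M-M^2$ is $\lambda(1-\lambda)$.

For any two rows,
$$
(P_r-P_s)^2=(1-\mu_{rs}^2)P_{rs},\qquad P_r+P_s\preceq(1+\mu_{rs})P_{rs}. \tag{8}
$$
Both statements are immediate for parallel rows. Otherwise, restrict to the plane spanned by $a_r$ and $a_s$; all the operators vanish on its orthogonal complement. On this plane, $P_r-P_s$ is Hermitian and traceless, so its square is a multiple of the identity. That square has trace $2-2\mu_{rs}^2$, which gives the identity. The eigenvalues of $P_r+P_s$ on the plane are $1\pm\mu_{rs}$, which gives the inequality.

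Since $\sum_rP_r=mM$, expanding the squares gives
$$
\frac1{m(m-1)}\sum_{r\ne s}(P_r-P_s)^2=\frac{2m}{m-1}(M-M^2), \tag{9}
$$
where the sum is over ordered pairs.

**The lower bound.** By (8), for $r\neq s$,
$$
(1-\delta^2)P_{rs}=(P_r-P_s)^2+(\mu_{rs}^2-\delta^2)P_{rs}
\succeq(P_r-P_s)^2+\frac{\mu_{rs}^2-\delta^2}{1+\Delta}(P_r+P_s).
$$
Average over ordered pairs, and use (9) and the definition of $\bar\delta$:
$$
(1-\delta^2)\bar P_2\succeq\frac{2m}{m-1}(M-M^2)+\frac{2(\bar\delta^{\,2}-\delta^2)}{1+\Delta}M .
$$
By (7), $\kappa_2\ge\kappa_*$. Estimate (4) now follows from (1).

**Part (a).** Put $\beta=(m\lambda-1)/(m-1)$. Then $\beta<\lambda$ and $h=\lambda(1-\beta)$. For every $r$,
$$
1+\sum_{s\ne r}\mu_{rs}^2=m\,a_r^*Ma_r\ge m\lambda .
$$
Thus $\bar\delta^{\,2}\ge\beta$, with equality only if some $a_r$ is an eigenvector of $M$ for $\lambda$. With $z=\bar\delta^{\,2}-\delta^2\ge0$, this says
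$$
1-\beta+z\ge1-\delta^2. \tag{10}
$$
Also $\frac2{1+\Delta}=1+\frac{1-\Delta}{1+\Delta}\ge1+D$. Therefore
$$
\frac{\kappa_*}\lambda\ \ge\ \frac{2(1-\beta)+(1+D)z}{1-\delta^2}
\ \ge\ 1+\frac{1-\beta+Dz}{1-\delta^2}\ \ge\ \frac{\kappa_{\rm HWD}}\lambda. \tag{11}
$$
The middle inequality is strict whenever (10) is strict.

Next, $D\le\delta^2$ and (10) give
$$
1-\beta+Dz\ge(1-\beta)(1-\delta^2)+D(1-\beta+z)\ge(1-\beta+D)(1-\delta^2).
$$
Substituting into (11) yields $\kappa_*\ge\lambda(2-\beta+D)>\lambda(2-\lambda+D)=\kappa_{\rm NW}$.

**Part (b).** By (8), $(1-\Delta^2)P_{rs}\preceq(P_r-P_s)^2$ for $r\ne s$. Average using (9) and compare least eigenvalues.

**Part (c).** Take $m-1$ copies of the row $(1,0)$ and one row $(\delta,\sqrt{1-\delta^2})$. Then
$$\lambda(1-\lambda)=\det M=\frac{(m-1)(1-\delta^2)}{m^2},$$
so $2h/(1-\delta^2)=2/m$. The error $e_0=(0,1)^T$ is unchanged until the last row is drawn, and then it becomes zero. Hence $\mathbb E\|e_j\|^2=(1-2/m)^j$, which is equality in (4).

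To avoid parallel rows, fix $\delta$ and let $m$ be large. Put $\varepsilon=m^{-1/4}$ and $c=\delta/\cos\varepsilon<1$. Let $\theta_1,\dots,\theta_{m-1}$ be equally spaced in $[-\varepsilon,\varepsilon]$, including the endpoints. Take the rows
$$
(\cos\theta_i,\ \sin\theta_i,\ 0)\quad(1\le i<m),\qquad (c,\ 0,\ \sqrt{1-c^2}).
$$
No two are parallel. The smallest correlation is exactly $\delta$ once $\cos2\varepsilon\ge\delta$.

By symmetry, $A^*A$ splits into a scalar block $\sum_i\sin^2\theta_i\asymp m^{1/2}$ and a $2\times2$ block. The latter has trace $C+1$ and determinant $C(1-c^2)$, where $C=\sum_i\cos^2\theta_i\to\infty$. Hence $\sigma_3^2\to1-\delta^2$ as $m\to\infty$, and
$$
\frac{2h}{1-\delta^2}=(1+o(1))\frac2m .
$$
The error $e_0=(0,0,1)^T$ is unchanged until the last row is drawn. So $\mathbb E\|e_j\|^2\ge(1-2/m)^j$ for all $j$. If the constant $2$ in (4) is replaced by a larger one, the bound therefore fails for every $j\ge1$ once $m$ is large. ∎

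## 4. Proof of Theorem 2

From here on we may sample rows independently. Indeed, draw at most $k$ independent uniform indices, and complete the resulting set at random to a set of size $k$. By symmetry the completed set is uniform, and its projector is at least as large. So any lower bound on the expected projector under independent sampling also holds for $\bar P_k$.

For a positive semidefinite matrix $B$, define
$$
\Psi(B)=\frac1m\sum_{r=1}^m\frac{Ba_ra_r^*B}{a_r^*Ba_r}.
$$
If a denominator vanishes, then $Ba_r=0$, and we read that term as zero.

**Lemma 5.** *For every $B\succeq0$, we have $BMB\preceq K\operatorname{tr}(MB)\,\Psi(B)$.*

*Proof.* Fix a vector $e$ and put $u=ABe$, so that $u_r=a_r^*Be$. The definition of $K$ and the Cauchy–Schwarz inequality give
$$
\frac{e^*BMBe}K=\frac{\|u\|_2^2}{Km}\le\Big(\frac1m\sum_r|u_r|\Big)^2
\le\Big(\frac1m\sum_ra_r^*Ba_r\Big)\Big(\frac1m\sum_r\frac{|u_r|^2}{a_r^*Ba_r}\Big).
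$$
The right side equals $\operatorname{tr}(MB)\,e^*\Psi(B)e$. ∎

Let $r,s$ be independent uniform indices, and put
$$
B=\mathbb E(I-P_s)=I-M\succ0,\qquad \tau=\operatorname{tr}(MB)=\sum_i\lambda_i(1-\lambda_i).
$$
The norm $\|(I-P_{rs})e\|$ is the distance from $e$ to $\operatorname{span}\{a_r,a_s\}$. So for every scalar $c$,
$$
\|(I-P_{rs})e\|^2\le\|(I-P_s)(e-ca_r)\|^2 .
$$
Choose $c=a_r^*Be/(a_r^*Ba_r)$, which does not depend on $s$. The average of the right side over $s$ is then
$$
(e-ca_r)^*B(e-ca_r)=e^*Be-\frac{|a_r^*Be|^2}{a_r^*Ba_r}.
$$
Averaging over $r$ gives
$$
I-\bar P_2\preceq B-\Psi(B). \tag{12}
$$

Lemma 5 gives $\Psi(B)\succeq BMB/(K\tau)$. To obtain the same bound with $\nu$, note that $\lambda_i(1-\lambda_i)$ is nonnegative and nonincreasing in $i$, by (7). Summation by parts gives
$$
a_r^*Ba_r=\sum_im|U_{ri}|^2\lambda_i(1-\lambda_i)\le\nu\tau\qquad\text{for every }r.
$$
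Hence $\Psi(B)\succeq BMB/(\nu\tau)$ as well.

By (12), $I-\bar P_2\preceq B-BMB/(L\tau)$. The matrix on the right has eigenvalues
$$
(1-\lambda_i)\Big(1-\frac{\lambda_i(1-\lambda_i)}{L\tau}\Big),\qquad i=1,\dots,n.
$$
Both factors are nonnegative, since $L\ge1$. By (7), both are largest at $i=n$. This proves the first inequality of the theorem. The second follows from
$$
\tau\le1-\lambda_1^2-\lambda^2=2(1-\lambda_1)(1-\lambda)-(1-\lambda_1-\lambda)^2,
$$
which gives $\kappa_{\rm vol}\ge\lambda/(1-\lambda_1)=1/R_1$. ∎

## 5. Proof of Theorem 3

We start from the resolvent $(I+tM)^{-1}$ and remove the regularization $tM$ in small steps. Each step is paid for by imposing one random equation.

Let $V$ be a subspace, let the columns of $W$ be an orthonormal basis of $V$, and put $M_V=W^*MW$. For $s\ge0$ define
$$
B(V,s)=W(I+sM_V)^{-1}W^*,\qquad
\phi(V,s)=\operatorname{tr}\big(MB(V,s)\big)=\sum_i\frac{\omega_i}{1+s\omega_i},
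$$
where the $\omega_i$ are the eigenvalues of $M_V$. Both are zero if $V=\{0\}$. The matrix $B(V,0)$ is the orthogonal projector onto $V$. If $V$ is the whole space, then $B(V,s)=(I+sM)^{-1}$.

Put $X=I+sM$ and $B=B(V,s)$. Then
$$
\Pi=X^{1/2}BX^{1/2}=X^{1/2}W(W^*XW)^{-1}W^*X^{1/2}
$$
is the orthogonal projector onto $X^{1/2}V$. It follows that $B(V,s)$ and $\phi(V,s)$ increase with $V$. By definition they decrease with $s$.

For a vector $a$, put $z=X^{-1/2}a$. Then $X^{1/2}(V\cap a^\perp)=(X^{1/2}V)\cap z^\perp$, and the projector onto this space is $\Pi-\Pi zz^*\Pi/(z^*\Pi z)$. Consequently
$$
B(V\cap a^\perp,s)=B-\frac{Baa^*B}{a^*Ba}, \tag{13}
$$
again with $0/0=0$.

**Lemma 6.** *Let $s\ge0$ and $\varepsilon>0$ satisfy $K\varepsilon\,\phi(V,s)\le1$. For a uniform index $r$,*
$$
\mathbb E\,B(V\cap a_r^\perp,s)\preceq B(V,s+\varepsilon).
$$

*Proof.* Write $B=B(V,s)$. By (13) and Lemma 5, the left side is
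$$
B-\Psi(B)\preceq B-\varepsilon BMB
=W\big[(I+sM_V)^{-1}-\varepsilon M_V(I+sM_V)^{-2}\big]W^* .
$$
For $\omega\ge0$, convexity of $s\mapsto1/(1+s\omega)$ gives
$$
\frac1{1+s\omega}-\frac{\varepsilon\omega}{(1+s\omega)^2}\le\frac1{1+(s+\varepsilon)\omega}.
$$
Apply this to each eigenvalue of $M_V$. ∎

Write $d=d(t)$ and set
$$
N=\lceil2(K+1)d\rceil,\qquad \varepsilon=\frac tN,\qquad c=\frac{2d}t,\qquad s_j=t-j\varepsilon\quad(0\le j\le N).
$$
Then $2N\le k$, $s_N=0$, and
$$
\varepsilon c\le\frac1{K+1}. \tag{14}
$$
Draw $2N$ independent uniform rows. Let $\mathcal F_j$ be the $\sigma$-field generated by the first $j$ draws, and let $V_j$ be the orthogonal complement of the span of those rows.

**Step 1: the event $G=\{\phi(V_N,0)\le c\}$ has probability at least $1/2$.**

Put $Z_j=\phi(V_j,s_j)\ge0$ for $0\le j\le N$. Then $Z_0=d/t=c/2$.

Suppose that $j<N$ and $Z_j\le c$. Let $\omega_i$ be the eigenvalues of $M_{V_j}$, and put $y_i=\omega_i/(1+s_j\omega_i)$. The $y_i$ are nonnegative and sum to $Z_j$. By (14),
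$$
\varepsilon\,\phi(V_j,s_{j+1})=\sum_i\frac{\varepsilon y_i}{1-\varepsilon y_i}
\le\frac{\varepsilon Z_j}{1-\varepsilon Z_j}\le\frac1K .
$$
So Lemma 6 applies with $V=V_j$ and $s=s_{j+1}$. Taking the trace against $M$ gives
$$
\mathbb E[Z_{j+1}\mid\mathcal F_j]\le\phi(V_j,s_{j+1}+\varepsilon)=Z_j\qquad\text{on }\{Z_j\le c\}.
$$

Let $T$ be the first $j\le N$ with $Z_j>c$, and let $T=N$ if there is none. Then $Z_{\min(j,T)}$ is a nonnegative supermartingale, so $\mathbb EZ_T\le c/2$. By Markov's inequality, $Z_T\le c$ with probability at least $1/2$. On that event $T=N$, and $G$ occurs.

**Step 2: on $G$, the remaining $N$ rows achieve the resolvent bound.**

Put $Y_j=B(V_{N+j},s_j)$ for $0\le j\le N$. On $G$, monotonicity gives
$$\phi(V_{N+j},s_{j+1})\le\phi(V_N,0)\le c\qquad(j<N).$$
By (14), Lemma 6 applies at every step. Hence $\mathbb E[Y_{j+1}\mid\mathcal F_{N+j}]\preceq Y_j$ on $G$. Since $G\in\mathcal F_N$, iteration yields
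$$
\mathbb E[Y_N\mid\mathcal F_N]\preceq Y_0=B(V_N,t)\preceq(I+tM)^{-1}\qquad\text{on }G .
$$

The matrix $I-Y_N$ is the projector onto the span of all $2N$ rows, so it is always positive semidefinite. Therefore
$$
\bar P_k\succeq\mathbb E\big[\mathbf 1_G(I-Y_N)\big]\succeq\tfrac12\big(I-(I+tM)^{-1}\big)=\tfrac12\,tM(I+tM)^{-1}.
$$
This proves (5).

For (6), take $t=q/\sum_{i>q}\lambda_i$. Then $d(t)\le q+t\sum_{i>q}\lambda_i=2q$ and $t\lambda=q/R_q$. So (5) gives $\kappa_k\ge q/(2(q+R_q))$, and (1) completes the proof. ∎

## 6. Examples

Both examples are real. They use the law of large numbers for first and second absolute moments of linear forms, which holds uniformly over the unit sphere in a fixed dimension.

**An unbounded gain over the earlier bounds.** Fix $n\ge2$ and a small $\eta>0$. Take independent rows distributed as
$$
\frac{(1,\eta g^T)}{\sqrt{1+\eta^2\|g\|^2}},\qquad g\sim N(0,I_{n-1}).
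$$
As $m\to\infty$, the following hold almost surely.

- We have $\delta\to0$, because the support of the row distribution contains orthogonal pairs.
- By symmetry, $M\to\operatorname{diag}(1-(n-1)\ell,\ell,\dots,\ell)$ for some $0<\ell\le\eta^2$. For small $\eta$ it follows that $R_1\to n-1$.
- The distortion $K$ tends to the maximum of $\mathbb Eu^2/(\mathbb E|u|)^2$ over
$$u=\frac{\alpha+y^Tg}{\sqrt{1+\eta^2\|g\|^2}},\qquad \alpha^2+\|y\|^2=1.$$

As $\eta\to0$, these moments converge uniformly in $(\alpha,y)$ to those of $\alpha+y^Tg$. Moreover,
$$\mathbb E|\alpha+y^Tg|\ge\max\{|\alpha|,\sqrt{2/\pi}\,\|y\|\},$$
so the limiting ratio is at most $1+\pi/2<3$.

Thus, for each small $\eta$, almost surely $K\le3$ and $R_1\le n$ for all large $m$. Also $\kappa_{\rm NW}\to2\ell-\ell^2$ and $\kappa_{\rm HWD}\to2\ell-\ell^2$. For large $m$, Theorem 2 therefore gives
$$
\kappa_2\ge\frac1{6n},\qquad\text{whereas}\qquad\max\{\kappa_{\rm NW},\kappa_{\rm HWD}\}\le3\eta^2 .
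$$

**Proof of Proposition 4.** Let $w$ be uniform on the unit sphere of $\mathbb R^{n-1}$. Then $\mathbb Ew_1^2=1/(n-1)$. Writing a standard Gaussian vector as $\|g\|w$ shows that $\sqrt{2/\pi}\le\sqrt{n-1}\,\mathbb E|w_1|$. Hence $\mathbb Ew_1^2/(\mathbb E|w_1|)^2\le\pi/2$.

By the law of large numbers, for large $N$ there is an $N\times(n-1)$ matrix $A'$ with unit rows such that $K(A')\le2$ and $\sigma_{\max}^2(A')\le\frac32\sigma_{\min}^2(A')$. Let
$$
A=\begin{pmatrix}\mathbf 1&0\\0&A'\end{pmatrix},
$$
where $\mathbf 1$ is the all-ones column of length $(p-1)N$. Then $m=pN$. The first column carries the largest singular value, so $R_1\le\frac32(n-1)$.

Split $u\in\operatorname{range}(A)$ into the corresponding blocks $u',u''$. Then
$$
\|u\|_1^2\ge\|u'\|_1^2+\|u''\|_1^2\ge\tfrac N2\|u\|_2^2,
$$
so $K\le2p$. A vector supported on the last $N$ coordinates shows that $K\ge p$.

Let $H$ be the projector onto the last $n-1$ coordinates. The number $\operatorname{tr}(HP_S)$ is at most the number of indices of $S$ among the last $N$ rows. Hence $\operatorname{tr}(H\bar P_k)\le k/p\le 2k/K$, and
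$$
\kappa_k\le\frac{2k}{K(n-1)}\le\frac{3k}{KR_1}.
$$
Finally, $tM(I+tM)^{-1}$ has trace $d(t)$ and norm at most $1$. So (5) implies $\operatorname{tr}(H\bar P_k)\ge(d(t)-1)/2$. This forces $k\ge K(d(t)-1)/4$. ∎
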